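\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\usepackage[noend]{algorithm2e}
\DontPrintSemicolon
\RestyleAlgo{ruled}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}

\title{Quickly Identifying a Minimum Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper studies graphs whose edge weights are drawn independently from known distributions. The weight of an edge stays hidden until the edge is tested, and each test has a known cost. The goal is to test edges adaptively, at minimum expected cost, until some spanning tree is certain to be a minimum one. Diwan, Hellerstein, Khanna, and Song asked whether any non-trivial approximation factor can be achieved in polynomial time on general graphs, already for weights in $\{0,1\}$ and unit costs. We give a $3$-approximation algorithm for weights in $\{0,1\}$ and a $4$-approximation algorithm for arbitrary finitely supported distributions. Both allow arbitrary costs and work for every matroid. The algorithms let two extreme spanning trees stand in for all trees that can still be minimum, and their analysis extends a counting argument that was developed for determining the winner of an election. The same method improves the known factors for finding an approximate minimum and an approximate minimizer of independent random variables from $5.83$ and $7.47$ to $2$ and $3$.
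\end{abstract}

\section{Introduction}

We study the following task. In a connected graph, each edge $e$ has a random weight $X_e$. The weights are independent, and their distributions are known and have finite support. By paying a known cost $c_e\geq 0$, we can test $e$ and learn $X_e$. We may stop as soon as we can name a spanning tree that has minimum weight no matter what the untested weights are. The weight of this tree need not be determined. Which edges should be tested, and in which order, so that the expected cost is as small as possible? The choice of each test may depend on all earlier outcomes.

This is the adaptive \emph{Stochastic MST Identification} problem. Diwan, Hellerstein, Khanna, and Song~\cite{DHKS26} introduced it for weights in $\{0,1\}$ and unit costs. In that case it has a purely graph-theoretic description: An edge of weight $0$ is contracted, an edge of weight $1$ is deleted, and testing ends when only loops and bridges are left. They show that the problem is easy if all edges have the same distribution, and they give a $2$-approximation algorithm if all probabilities lie on the same side of $1/2$. For arbitrary probabilities, they obtain constant factors under a minimum-degree assumption and for simple planar graphs. They leave open whether a polynomial-time algorithm\footnote{As usual in this area, the algorithm does not write down its decision tree. It only has to compute each of its tests in polynomial time.} can achieve any non-trivial approximation factor on general graphs with arbitrary probabilities.

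Two standard tools come to mind, but neither is known to apply. The first is competitive analysis. If every uncertain weight lies in an \emph{open} interval, one can identify a minimum spanning tree with at most twice the number of tests needed in hindsight~\cite{EHKMR08}. Discrete distributions, however, attain their extreme values, and then no sublinear competitive ratio is possible~\cite{EHKMR08,DHKS26}. The second tool is a reduction to Stochastic Submodular Cover~\cite{DHK16}. It would give a logarithmic factor if the stopping condition could be expressed by a submodular function with polynomial goal value, but no such function is known~\cite{DHKS26}.

We take a different route, which starts from the work of Hellerstein, Liu, and Schewior~\cite{HLS24} on counting votes. They show that inspecting the cheapest votes until only two candidates can still win costs at most a constant times the optimum. Their proof compares \emph{numbers} of tests in every intermediate state: If the optimum still needs $m$ tests, where $m$ is read off from the leading candidates, then their algorithm needs only $O(m)$ more. A charging argument converts these counts into costs. In our problem, the candidates are the exponentially many spanning trees. We show that two suitably chosen trees still provide such a pair of counts, provided that only certain outcomes of tests are counted.

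This answers the question of Diwan et al.\ with a constant factor. The result extends to arbitrary costs, to arbitrary finitely supported distributions, and to minimum-weight bases of arbitrary matroids.

\subsection{Our Contribution}

We begin with binary weights. A first attempt is to determine the weight of a minimum spanning tree as well, since that problem can be solved exactly for unit costs~\cite{DHKS26}. This can be far too expensive. On a cycle of $n$ edges whose weights are fair coins, finding the weight takes at least $n-1$ tests. A tree, in contrast, is identified at the first edge of weight $1$, after fewer than two tests in expectation.

A second attempt, modeled on the competitive algorithms, is to find a small set of edges of which every strategy has to test one. Already for $n$ parallel edges there is no such set, because any single edge may turn out to have weight $0$ and finish the job.

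This example also suggests a remedy. Fix two of the parallel edges. Call a test \emph{marked} if it concerns one of these two edges, or if it concerns another edge and returns $0$. Every strategy performs at least one marked test before it can stop. On the other hand, a strategy that stops as early as possible performs at most three. We thus have two counts within a constant factor of each other, as in~\cite{HLS24}. To turn them into a bound on cost, we always test the edge with the lowest cost per marked outcome, after deducting what has been charged to that edge before. This way of deducting and its analysis are those of the Adaptive Dual Greedy algorithm of Deshpande, Hellerstein, and Kletenik~\cite{DHK16}. We use them without a submodular function.

Our main task is to find the right marks in a general graph. We take two spanning trees of the current minor that are as far apart as possible, say at distance $d$. An edge that lies in exactly one of them is marked whatever its outcome. An edge on which they agree is marked only for the outcome that speaks against both, that is, for weight $0$ if it lies in neither and for weight $1$ if it lies in both. Unmarked tests leave both trees intact, and a marked test reduces the distance by at most one. So every strategy needs $d$ marked tests. Conversely, the outcomes seen by our algorithm are consistent with a third tree, which is within distance $d$ of each of the first two. This limits the algorithm to $3d$ marked tests, and we obtain a $3$-approximation algorithm (Theorem~\ref{thm:binary}).

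For general weights, a tested edge can no longer simply be contracted or deleted. It may belong to the best tree for a while and be displaced later. We now choose the two trees so as to minimize a joint price, in which the first use of an edge costs its smallest possible weight and the second use costs its largest possible weight. Subject to that, we minimize the number $g$ of untested edges that are used exactly once. Every strategy needs $g/2$ marked tests. A potential function that accounts for the displacements shows that our algorithm performs at most $2g$. This gives a $4$-approximation algorithm (Theorem~\ref{thm:general}).

Finally, the marks for parallel edges carry over to the problems of finding the minimum, or a minimizer, of independent random variables up to an additive tolerance. For these, Al-Thani and Nagarajan~\cite{AN25} obtained the factors $5.83$ and $7.47$, respectively, and the factor $4$ for unit costs. We obtain the factors $2$ and $3$ for arbitrary costs (Theorem~\ref{thm:min}). Like theirs, our strategies for these two problems are non-adaptive.

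\subsection{Further Related Work}

Optimization under explorable uncertainty goes back to Kahan~\cite{Kah91}. The $2$-competitive algorithm for spanning trees with open intervals is due to Erlebach et al.~\cite{EHKMR08} and was extended to matroids in~\cite{EHK16}. Megow, Mei{\ss}ner, and Skutella~\cite{MMS17} treat non-uniform costs and show that randomization beats the ratio $2$. For general uncertainty sets, Merino and Soto~\cite{MS19} compute a cheapest set of tests that suffices for all realizations, and Diwan et al.~\cite{DHMS25} compute a cheapest set that suffices for one given realization. Stochastic versions have been studied for sorting and finding the minimum~\cite{CHLT21} and for orienting hypergraphs~\cite{BDELMS21}.

Our problem is also a relative of stochastic function evaluation (see the survey~\cite{Unl04}), with the difference that several answers can be correct. In that area, Hellerstein, Plank, and Schewior~\cite{HPS26} consider testing whether a random subset of a partition matroid contains a basis. For the non-adaptive version of Stochastic MST Identification with binary weights, a logarithmic approximation of the best non-adaptive strategy is known. It does not help in the adaptive version, because the adaptivity gap is polynomial~\cite{DHKS26}.

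Pairs of maximally distant trees were introduced by Kishi and Kajitani~\cite{KK69} in the analysis of electrical networks. Their work already implies that at least $d$ contractions and deletions are needed to leave only loops and bridges. The use of residual costs in covering problems goes back to Bar-Yehuda and Even~\cite{BE81}.

\subsection{Overview}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:charging} contains the algorithm that converts counts into costs. We apply it to binary weights in Section~\ref{sec:binary} and to general weights in Section~\ref{sec:general}. Section~\ref{sec:conclusion} lists open questions. Approximate minima are treated in Appendix~\ref{app:min}.

\section{Preliminaries}\label{sec:prelim}

Let $M$ be a matroid on a ground set $E$ of size $n$, given by an independence oracle. For a connected graph, the elements are the edges and the bases are the spanning trees. Each $e\in E$ has a cost $c_e\geq0$ and an independent random weight $X_e$ with finite support. All costs, values, and probabilities are rational and listed in the input.

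A \emph{realization} $x$ assigns to every $e$ a value $x_e$ from the support of $X_e$. A \emph{state} $b$ assigns such values to some of the elements, which we call \emph{tested}. Elements with only one possible value are regarded as tested from the outset. We write $x\succeq b$ if $x$ agrees with $b$ on the tested elements. For $x\succeq b$ and $S\subseteq E$, the state $b[S,x]$ arises from $b$ by revealing $x_e$ for all $e\in S$. We denote by $\ell_e(b)$ and $u_e(b)$ the smallest and the largest weight that $e$ can have in state $b$. Thus $\ell_e(b)<u_e(b)$ if and only if $e$ is untested.

A state $b$ \emph{certifies} a basis $T$ if $T$ has minimum weight under every $x\succeq b$. A state is \emph{final} if it certifies some basis. A strategy $\pi$ is a decision tree whose leaves are final states, and $S_\pi(x)$ is the set of elements that it tests on realization $x$. By $\OPT$ we denote a strategy of minimum expected cost.

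We use three standard facts about matroids (see~\cite[Chapters 39, 40, and 42]{Sch03}). In an expression $B-f+e$, it is understood that $f\in B$ and $e\notin B$.
\begin{itemize}
\item[(M1)] A basis $B$ has minimum weight under $w$ if and only if $w(f)\leq w(e)$ whenever $B-f+e$ is a basis. Given a linear order $\prec$ of the ground set, the elements that are not spanned by their predecessors form the \emph{greedy basis}. It is the only basis $B$ with $f\prec e$ whenever $B-f+e$ is a basis.
\item[(M2)] For bases $B,B'$ and $a\in B\setminus B'$, there is an $a'\in B'\setminus B$ such that both $B-a+a'$ and $B'-a'+a$ are bases.
\item[(M3)] The unions of two independent sets of a matroid are the independent sets of another matroid, its \emph{union matroid}. In polynomial time, one can decide whether a set is such a union and, if so, split it into two independent sets.
\end{itemize}
Since the weights of distinct elements can be chosen independently, (M1) shows that $b$ certifies $T$ if and only if
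\begin{equation}\label{eq:cert}
u_f(b)\leq \ell_e(b)\quad\text{whenever $T-f+e$ is a basis.}
\end{equation}

\section{From Counts to Costs}\label{sec:charging}

In this section, we use only two properties of final states: A state in which all elements are tested is final, and a final state remains final when more values are revealed.

A \emph{marking rule} specifies, for every non-final state $b$ and every element $e$, a set $A_e(b)$ of \emph{marked outcomes} within the support of $X_e$. This set is empty if $e$ is tested. For $x\succeq b$ and $S\subseteq E$, let
\[
N_b(S,x)=|\{e\in S: x_e\in A_e(b)\}|
\]
be the number of tests in $S$ that are marked from the point of view of $b$.

Given a marking rule, our algorithm keeps a residual cost for each element. In each step, it lowers all residual costs at rates equal to the probabilities of a marked outcome, and it tests the first element whose residual cost is used up. The pseudocode is given in Algorithm~\ref{alg:main}. If all outcomes of all untested elements are marked, the algorithm tests in increasing order of cost, as does the first phase of the algorithms in~\cite{HLS24}.

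\begin{algorithm}[t]
\caption{Cheapest marked outcome first}\label{alg:main}
$b\gets$ the initial state\;
$\bar c_e\gets c_e$ for all $e\in E$\;
\While{\textup{$b$ is not final}}{
  $q_e(b)\gets\Pr[X_e\in A_e(b)]$ for all $e\in E$\;
  $e^\star\gets$ the first element that minimizes $\bar c_e/q_e(b)$ among those with $q_e(b)>0$\;
  $z(b)\gets \bar c_{e^\star}/q_{e^\star}(b)$\;
  $\bar c_e\gets \bar c_e-z(b)\,q_e(b)$ for all $e\in E$\;
  test $e^\star$ and update $b$\;
}
\Return the answer certified by $b$
\end{algorithm}

There are at most $n$ iterations. If $D$ is a common denominator of all probabilities, each iteration multiplies the common denominator of the residual costs by at most $D$. So the algorithm runs in polynomial time whenever the marks, the stopping condition, and the answer can be computed in polynomial time.

We write $\ALG$ for the resulting strategy. The two conditions in the next lemma are our counterparts of Facts 1 and 2 in~\cite{HLS24}.

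\begin{lemma}\label{lem:charging}
Let $\rho\geq1$. Suppose that every non-final state $b$ has a number $\kappa(b)>0$ such that the following hold for all $x\succeq b$.
\begin{itemize}
\item Fact 1: If $b[S,x]$ is final, then $N_b(S,x)\geq\kappa(b)$.
\item Fact 2: If $\ALG$ reaches $b$ on $x$, then $N_b(S_\ALG(x),x)\leq\rho\,\kappa(b)$.
\end{itemize}
Then the expected cost of $\ALG$ is at most $\rho$ times that of $\OPT$.
\end{lemma}

\begin{proof}
Fact 1 with $S=E$ shows that every non-final state has a marked outcome, so $\ALG$ is well defined. Let $\mathcal R$ be the set of non-final states that $\ALG$ can reach. As $\ALG$ is deterministic, it reaches $b\in\mathcal R$ exactly when $X\succeq b$, and $z(b)$ depends on $b$ only.

Residual costs never become negative, and an element is tested only when its residual cost is zero. Hence, for every realization $x$ and element $e$,
\[
\sum_{b\in\mathcal R:\,x\succeq b} z(b)\,q_e(b)\leq c_e,
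\]
with equality if $e\in S_\ALG(x)$. The expected cost of any strategy $\pi$ is therefore at least
\[
C(\pi)=\sum_{b\in\mathcal R}z(b)\sum_{e\in E}q_e(b)\Pr[X\succeq b,\ e\in S_\pi(X)],
\]
and the expected cost of $\ALG$ equals $C(\ALG)$.

A strategy decides to test $e$ before it sees $X_e$. So, if $e$ is untested in $b$, the event $\{X\succeq b,\ e\in S_\pi(X)\}$ is determined by the weights of the other elements and is independent of $X_e$. It follows that
\begin{align*}
C(\pi)&=\sum_{b\in\mathcal R}z(b)\sum_{e\in E}\Pr[X\succeq b,\ e\in S_\pi(X),\ X_e\in A_e(b)]\\
&=\sum_{b\in\mathcal R}z(b)\sum_{x\succeq b}\Pr[X=x]\,N_b(S_\pi(x),x).
\end{align*}
For $x\succeq b$, the state $b[S_\OPT(x),x]$ extends the state in which $\OPT$ stops, so it is final. The two facts now give $N_b(S_\ALG(x),x)\leq\rho\,N_b(S_\OPT(x),x)$ for all $b\in\mathcal R$ and $x\succeq b$. Thus $C(\ALG)\leq\rho\,C(\OPT)$.
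\end{proof}

Note that Fact 2 counts all later tests of the algorithm according to the marks of $b$, even though the algorithm computes new marks after every test.

\section{Binary Weights}\label{sec:binary}

In this section, all weights lie in $\{0,1\}$. For a state $b$, let $M_b$ be the minor of $M$ obtained by contracting the tested elements of weight $0$ and deleting those of weight $1$. Its ground set consists of the untested elements. The \emph{diameter} $d(H)$ of a matroid $H$ is the maximum of $|B\setminus B'|$ over all pairs of bases of $H$. We abbreviate $d(M_b)$ by $d(b)$. For graphs, the next lemma is due to Diwan et al.~\cite{DHKS26}.

\begin{lemma}\label{lem:binfinal}
A state $b$ is final if and only if $d(b)=0$. In this case, a certified basis can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $r$ be the rank function of $M$, and let $Z$ be the set of tested elements of weight $0$. If $Y$ is the set of untested elements of weight $0$, a basis $T$ has minimum weight if and only if $|T\cap(Z\cup Y)|=r(Z\cup Y)$. So $b$ certifies $T$ if and only if $|T\cap Z|=r(Z)$ and
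\[
|T\cap Y|=r(Z\cup Y)-r(Z)\quad\text{for all sets $Y$ of untested elements.}
\]
The right-hand side is the rank function of $M_b$. If $T$ is certified, the untested elements of $T$ therefore form the only basis of $M_b$.

Conversely, suppose that $M_b$ has only one basis $Q$. Its rank function is then $Y\mapsto|Q\cap Y|$. Take a maximal independent subset of $Z$, add $Q$, and extend the result to a basis $T$ of $M$. The last step adds only tested elements of weight $1$, since all other elements are already spanned. Hence $T$ is certified.
\end{proof}

In a non-final state $b$, we compute bases $B_1,B_2$ of $M_b$ with $|B_1\setminus B_2|=d(b)$. This amounts to maximizing $|B_1\cup B_2|$, which takes polynomial time by (M3). The marked outcomes of an untested element $e$ are
\[
A_e(b)=\begin{cases}
\{0,1\}&\text{if } e\in B_1\triangle B_2,\\
\{0\}&\text{if $e\notin B_1\cup B_2$ and $e$ is not a loop of $M_b$},\\
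\{1\}&\text{if $e\in B_1\cap B_2$ and $e$ is not a coloop of $M_b$},\\
\emptyset&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thm:binary}
With this marking rule, Algorithm~\ref{alg:main} is a polynomial-time $3$-approximation algorithm for identifying a minimum-weight basis under binary weights and arbitrary costs.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:charging} with $\kappa(b)=d(b)$ and $\rho=3$. Fix a non-final state $b$, its bases $B_1,B_2$, and a realization $x\succeq b$.

For Fact 1, we first observe that deleting or contracting one element $e$ of a matroid $H$ lowers the diameter by at most one. A matroid and its dual have the same diameter, so it suffices to consider deletion. Let $B,B'$ attain $d(H)$. If $e$ is a coloop, we remove it from both bases. Otherwise, each of the two bases that contains $e$ exchanges it for another element, which gives two bases of $H\setminus e$. If $e\notin B'$, then $B'$ is unchanged and $B\setminus B'$ can lose only $e$. If $e\in B'$, then $B\setminus B'$ can lose only the element that enters $B'$. This proves the observation.

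Now let $b[S,x]$ be final, and reveal the elements of $S$ with unmarked outcomes first. Loops lie in no basis, coloops lie in every basis, and for both kinds of elements deletion and contraction coincide. The unmarked tests thus delete a set disjoint from $B_1\cup B_2$ and contract a set $C\subseteq B_1\cap B_2$. Afterwards, $B_1\setminus C$ and $B_2\setminus C$ are bases, so the diameter is still at least $d(b)$. By Lemma~\ref{lem:binfinal}, the remaining $N_b(S,x)$ tests bring it down to zero. Hence $N_b(S,x)\geq d(b)$.

We turn to Fact 2. The algorithm tests only elements that have a marked outcome at the time, and such an element $e$ is neither a loop nor a coloop of the current minor $H$. Consequently, every basis of $H/e$ becomes a basis of $H$ when $e$ is added, and every basis of $H\setminus e$ is a basis of $H$. Going backwards from the end of the run to $b$, we obtain a basis $B$ of $M_b$ with the following property: Among the elements tested from $b$ onwards, $B$ contains exactly those of weight $0$.

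A test that is marked with respect to $b$ therefore concerns an element of $B_1\triangle B_2$ or of
\[
W=\big(B\setminus(B_1\cup B_2)\big)\cup\big((B_1\cap B_2)\setminus B\big).
\]
Each element of $B_1\triangle B_2$ lies in one of the sets $B\triangle B_1$ and $B\triangle B_2$, and each element of $W$ lies in both. Since no two bases of $M_b$ are further apart than $B_1$ and $B_2$,
\[
2d(b)+2|W|\leq|B\triangle B_1|+|B\triangle B_2|\leq 4d(b).
\]
Thus $|W|\leq d(b)$, and the number of marked tests is at most $2d(b)+d(b)=3d(b)$.
\end{proof}

\section{General Weights}\label{sec:general}

We now allow arbitrary finite supports. We again work with a pair of bases, but only record how often each element is used. Let
\[
\cP=\{\one_{B_1}+\one_{B_2}: B_1,B_2\text{ are bases of }M\}\subseteq\{0,1,2\}^E.
\]
For $m\in\cP$, we call $m_e$ the \emph{multiplicity} of $e$. A pair $(e,f)$ of distinct elements is an \emph{exchange} of $m$ if $m+\one_e-\one_f\in\cP$. For a state $b$, define
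\[
v_b(m)=\sum_{e:\,m_e\geq1}\ell_e(b)+\sum_{e:\,m_e=2}u_e(b),
\qquad
g_b(m)=|\{e\text{ untested in }b: m_e=1\}|.
\]
We say that $m\in\cP$ is \emph{$b$-optimal} if it minimizes $v_b$ and, subject to this, $g_b$. We write $g(b)$ for the common value of $g_b$ on the $b$-optimal vectors.

Such a vector can be found greedily. Replace each element $e$ of $M$ by two parallel \emph{copies} $e^1,e^2$, and let $\widehat M$ be the union matroid of the result. The matroid of copies has two disjoint bases, so the bases of $\widehat M$ are the disjoint unions of two of its bases. In other words, a set of copies is a basis of $\widehat M$ if and only if its vector of multiplicities lies in $\cP$.

Call a linear order $\prec$ of the copies \emph{proper} if $e^1\prec e^2$ for all $e$. By (M1), the greedy basis of a proper order contains $e^2$ only if it contains $e^1$. It thus has the form $\{e^j:j\leq m_e\}$, and we call $m$ the \emph{greedy vector} of the order. Again by (M1), a vector $m\in\cP$ is the greedy vector if and only if
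\begin{equation}\label{eq:greedy}
f^{m_f}\prec e^{m_e+1}\quad\text{for every exchange $(e,f)$ of $m$.}
\end{equation}

Fix $\varepsilon>0$ such that any two distinct values in the union of the supports differ by more than $2\varepsilon$. In state $b$, both copies of a tested element get the weight of that element. The copies of an untested element $e$ get the weights
\[
w_b(e^1)=\ell_e(b)+\varepsilon,\qquad w_b(e^2)=u_e(b)-\varepsilon .
\]
In either case, $\ell_e(b)\leq w_b(e^1)\leq w_b(e^2)\leq u_e(b)$. The basis $\{e^j:j\leq m_e\}$ has weight $v_b(m)+\varepsilon g_b(m)$. Decreasing $\varepsilon$ does not affect any comparison between two weights, and for small enough $\varepsilon$ the minimizers of $v_b+\varepsilon g_b$ are the $b$-optimal vectors. So (M1) shows that $m\in\cP$ is $b$-optimal if and only if
\begin{equation}\label{eq:opt}
w_b(f^{m_f})\leq w_b(e^{m_e+1})\quad\text{for every exchange $(e,f)$ of $m$.}
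\end{equation}

Let $\prec_b$ order the copies by $w_b$, then by a fixed numbering of $E$, and then by superscript. This order is proper, and its greedy vector $m^b$ is $b$-optimal. An untested element $e$ with $m^b_e=1$ is \emph{contested} in $b$. We denote the set of contested elements by $K(b)$, so that $|K(b)|=g(b)$.

The marked outcomes of an untested element $e$ are as follows.
\begin{itemize}
\item If $e$ is contested, all of its outcomes are marked.
\item If $m^b_e=0$, the outcome $\ell_e(b)$ is marked provided that $(e,f)$ is an exchange of $m^b$ for some $f\in K(b)$ with $\ell_f(b)=\ell_e(b)$.
\item If $m^b_e=2$, the outcome $u_e(b)$ is marked provided that $(f,e)$ is an exchange of $m^b$ for some $f\in K(b)$ with $u_f(b)=u_e(b)$.
\end{itemize}
No other outcome is marked. By (M3), both $m^b$ and the marks can be computed in polynomial time.

We start the analysis by relating $g$ to the stopping condition.

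\begin{lemma}\label{lem:final}
Let $b$ be a state.
\begin{itemize}
\item[(a)] If $(e,f)$ is an exchange of $m^b$ and $e,f\notin K(b)$, then $u_f(b)\leq\ell_e(b)$.
\item[(b)] The state $b$ is final if and only if $g(b)=0$. In this case, if $m^b=\one_{B_1}+\one_{B_2}$ for bases $B_1,B_2$, then $b$ certifies $B_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $m=m^b$. In (a), the element $e$ is tested or has $m_e=0$, and $f$ is tested or has $m_f=2$. With \eqref{eq:opt}, we get
\[
u_f(b)-\varepsilon\leq w_b(f^{m_f})\leq w_b(e^{m_e+1})\leq\ell_e(b)+\varepsilon,
\]
and the claim follows from the choice of $\varepsilon$.

For (b), let $g(b)=0$. Whenever $B_1-f+e$ is a basis, $(e,f)$ is an exchange of $m$. So (a) and \eqref{eq:cert} show that $B_1$ is certified. Conversely, let $b$ certify $T$. If $(e,f)$ is an exchange of $2\cdot\one_T$, then $T-f+e$ is a basis, and \eqref{eq:cert} gives $w_b(f^2)\leq u_f(b)\leq\ell_e(b)\leq w_b(e^1)$. By \eqref{eq:opt}, the vector $2\cdot\one_T$ is $b$-optimal, and so $g(b)=0$.
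\end{proof}

The next two lemmas bound the effect of a single test.

\begin{lemma}\label{lem:move}
Let $\prec$ and $\prec'$ be proper orders that agree on the copies of all elements other than $e$. Then their greedy vectors $m$ and $m'$ satisfy
\[
\sum_{f\neq e}|m'_f-m_f|=|m'_e-m_e|.
\]
\end{lemma}

\begin{proof}
Let $G$ and $G'$ be the greedy bases. Suppose that $m'_f<m_f$ for some $f\neq e$, and let $a\in G\setminus G'$ be a copy of $f$. Choose $a'\in G'\setminus G$ as in (M2). By (M1), we have $a\prec a'$ and $a'\prec' a$. So $a'$ is a copy of $e$, which implies $m'_e>m_e$. By symmetry, $m'_f>m_f$ for some $f\neq e$ implies $m'_e<m_e$. Hence the differences $m'_f-m_f$ with $f\neq e$ are all non-negative or all non-positive. As $|G|=|G'|$, their sum is $m_e-m'_e$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $b'$ arise from a non-final state $b$ by testing one element $e$.
\begin{itemize}
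\item[(a)] We have $g(b')\geq g(b)-2$.
\item[(b)] If $e\notin K(b)$ and the outcome is marked in $b$, then $g(b')\leq g(b)-1$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply Lemma~\ref{lem:move} to $\prec_b$ and $\prec_{b'}$. If $e$ is contested, its multiplicity changes by at most one, so at most one element besides $e$ stops being contested. Otherwise, its multiplicity changes by at most two, so at most two elements stop being contested.

For (b), write $m=m^b$ and suppose that $m_e=0$. The outcome is then $\ell_e(b)$, and there is an exchange $(e,f)$ of $m$ with $f\in K(b)$ and $\ell_f(b)=\ell_e(b)$. Condition \eqref{eq:opt} for $m$ and $b$ remains true when $\varepsilon$ is replaced by $0$. The only copy of $e$ that occurs in this condition is $e^1$, and for $\varepsilon=0$ its weight is the same in $b$ and $b'$. By (M1), the vector $m$ therefore minimizes $v_{b'}$. The vector $\tilde m=m+\one_e-\one_f$ satisfies $v_{b'}(\tilde m)=v_{b'}(m)$ and $g_{b'}(\tilde m)=g(b)-1$, which proves the claim. If $m_e=2$, the same argument applies with $e^2$, the values $u_e(b)=u_f(b)$, and $\tilde m=m+\one_f-\one_e$.
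\end{proof}

We can now establish Fact 1.

\begin{lemma}\label{lem:fact1}
Let $b$ be a non-final state and $x\succeq b$. If $b[S,x]$ is final, then $N_b(S,x)\geq g(b)/2$.
\end{lemma}

\begin{proof}
Let $b'$ arise from $b$ by revealing the elements of $S$ whose outcomes are unmarked in $b$. None of them is contested in $b$. We show that $m=m^b$ is $b'$-optimal by checking \eqref{eq:opt} for each exchange $(e,f)$ of $m$.

If $e,f\in K(b)$, neither weight has changed. If $e,f\notin K(b)$, then Lemma~\ref{lem:final}(a) gives
\[
w_{b'}(f^{m_f})\leq u_f(b)\leq\ell_e(b)\leq w_{b'}(e^{m_e+1}).
\]
Next, let $f\in K(b)$ and $e\notin K(b)$. Nothing has changed unless $e$ has just been revealed. In that case $m_e=0$, and \eqref{eq:opt} for $b$ yields $\ell_f(b)\leq\ell_e(b)\leq x_e$. Equality throughout would make $x_e$ a marked outcome. Hence $x_e>\ell_f(b)$, and so $w_{b'}(e^1)=x_e>\ell_f(b)+\varepsilon=w_{b'}(f^1)$. Finally, let $e\in K(b)$ and $f\notin K(b)$. If $f$ has just been revealed, the same reasoning gives $m_f=2$ and $x_f<u_e(b)$, so that $w_{b'}(f^2)<w_{b'}(e^2)$.

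It follows that $g(b')=g_{b'}(m)=g(b)$. The remaining $N_b(S,x)$ tests lead to a final state, where $g$ is zero. By Lemma~\ref{lem:step}(a), there are at least $g(b)/2$ of them.
\end{proof}

Fact 2 takes more work. An element that enters the pair of bases because of a low outcome may be displaced again later, so it is not enough to look at the end of the run.

\begin{lemma}\label{lem:fact2}
If $\ALG$ reaches the non-final state $b$ on realization $x$, then $N_b(S_\ALG(x),x)\leq 2g(b)$.
\end{lemma}

\begin{proof}
Let $b=b_0,b_1,\dots,b_k$ be the states of the run from $b$ to the end. Call an element $e$ tested in this part of the run \emph{low} if $m^b_e=0$ and $x_e=\ell_e(b)$, and \emph{high} if $m^b_e=2$ and $x_e=u_e(b)$. Let $W$ be the set of low and high elements. Every test that is marked with respect to $b$ concerns an element of $K(b)\cup W$. So it suffices to prove $|W|\leq g(b)$.

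For the purpose of this proof, we break some ties differently. Let $\prec_i$ be the order $\prec_{b_i}$, modified as follows: Among copies of tested elements that have the same weight, those of high elements come first and those of low elements come last. Within each of the resulting three groups, the order is unchanged. Let $m^i$ be the greedy vector of the proper order $\prec_i$. We note three properties.
\begin{itemize}
\item We have $m^0=m^b$, because no element of $W$ is tested in $b$.
\item If $e$ is untested in $b_i$, then $m^i_e=m^{b_i}_e$. Indeed, a copy of $e$ never has the same weight as a copy of a tested element, so it has the same predecessors in $\prec_i$ and $\prec_{b_i}$.
\item The orders $\prec_i$ and $\prec_{i+1}$ agree on the copies of all elements except the one tested in that step.
\end{itemize}

Define
\[
s_i=\sum_{f\in W\text{ tested in }b_i}|m^i_f-m^0_f|,\qquad \Psi_i=s_i-g(b_i).
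\]
We view $\Psi_i$ as a sum of contributions of the elements. A contested element contributes $-1$, a tested element $f\in W$ contributes $|m^i_f-m^0_f|$, and all other elements contribute $0$.

We claim that $\Psi_{i+1}\geq\Psi_i$ in every step, and that $\Psi_{i+1}\geq\Psi_i+2$ if the element $e$ tested in this step belongs to $W$. Let $t=|m^{i+1}_e-m^i_e|$. By Lemma~\ref{lem:move}, the multiplicities of the other elements change by $t$ units in total. Each such unit changes a contribution by at most one. We write $\ell_e$ and $u_e$ for the extreme values of $X_e$ and distinguish three cases.

\smallskip
\emph{Case 1: $e$ is contested in $b_i$.} Then $t\leq1$, and the contribution of $e$ rises from $-1$ to at least $0$. So $\Psi_{i+1}-\Psi_i\geq1-t\geq0$. If $e$ is low, the weight of $e^1$ drops. Its set of predecessors can only shrink, so it stays in the greedy basis, and $m^{i+1}_e=1+t$. If $e$ is high, the weight of $e^2$ rises. Its set of predecessors can only grow, so it stays outside the greedy basis, and $m^{i+1}_e=1-t$. In both cases, the new contribution of $e$ is $1+t$, and $\Psi_{i+1}-\Psi_i\geq(2+t)-t=2$.

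\smallskip
\emph{Case 2: $e$ is not contested in $b_i$, and $x_e$ is marked in $b_i$.} By Lemma~\ref{lem:step}(b), some other element stops being contested. This uses one of the $t\leq2$ units and raises a contribution by one. In total, the contributions of the elements other than $e$ thus rise by at least $1-(t-1)=2-t\geq0$. The contribution of $e$ was $0$ and does not fall. Now let $e\in W$. If $m^i_e=0$, then $x_e=\ell_e$, so $e$ is low. If $m^i_e=2$, then $x_e=u_e$, so $e$ is high. Either way $m^i_e=m^0_e$. The new contribution of $e$ is therefore $t$, and $\Psi_{i+1}-\Psi_i\geq2$.

\smallskip
\emph{Case 3: $e$ is not contested in $b_i$, and $x_e$ is not marked in $b_i$.} Suppose that $m^i_e=0$; the case $m^i_e=2$ is symmetric. The algorithm tests only elements with a marked outcome, so $\ell_e$ is marked and $x_e>\ell_e$. Hence the weight of $e^1$ rises. As $e^1$ is the only copy of $e$ that occurs in \eqref{eq:greedy} for $m^i$, that condition still holds for $\prec_{i+1}$. Thus $m^{i+1}=m^i$, and no contribution falls. If $e\in W$, then $e$ must be high, and its new contribution is $|0-2|=2$.

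\smallskip
This proves the claim. Since $s_0=0$ and $g(b_k)=0$, summing over all steps gives
\begin{equation}\label{eq:potential}
2|W|\leq\Psi_k-\Psi_0=s_k+g(b).
\end{equation}

It remains to show that $s_k\leq g(b)$. For $J\subseteq K(b)$, let $\prec^J$ arise from $\prec_k$ by moving the copies $e^1$ with $e\in J$ to the very front and the copies $e^2$ with $e\in J$ to the very back, keeping the order within each of these two blocks. The basis $\{f^j:j\leq m^0_f\}$ contains the front block and avoids the back block. So the front block is independent, and the back block is spanned by the copies before it. Every element of $J$ therefore has multiplicity $1$ in the greedy vector of $\prec^J$.

We verify by means of \eqref{eq:greedy} that the greedy vector of $\prec^{K(b)}$ is $m=m^0$. Let $(e,f)$ be an exchange of $m$. If $f\in K(b)$, then $f^{m_f}$ is in the front block and $e^{m_e+1}$ is not. If $e\in K(b)$, then $e^{m_e+1}$ is in the back block and $f^{m_f}$ is not. Otherwise, Lemma~\ref{lem:final}(a) gives
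\[
w_{b_k}(f^{m_f})\leq u_f(b)\leq\ell_e(b)\leq w_{b_k}(e^{m_e+1}),
\]
and we are done unless equality holds throughout. In that case, $f$ is high or was already tested in $b$, and $e$ is low or was already tested in $b$. If both were tested in $b$, their copies are ordered as in $\prec_b$, where \eqref{eq:greedy} holds. If not, our modified tie-breaking puts $f^{m_f}$ before $e^{m_e+1}$.

Now pass from $\prec^{K(b)}$ to $\prec^{\emptyset}$, which is $\prec_k$, by removing the elements of $K(b)$ from $J$ one at a time. The removed element had multiplicity $1$, so its multiplicity changes by at most one. By Lemma~\ref{lem:move}, the other multiplicities change by at most one in total. There are $g(b)$ removals, and $W$ is disjoint from $K(b)$. Hence
\[
s_k\leq\sum_{f\notin K(b)}|m^k_f-m^0_f|\leq g(b).
\]
Together with \eqref{eq:potential}, this yields $|W|\leq g(b)$.
\end{proof}

\begin{theorem}\label{thm:general}
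With the marking rule of this section, Algorithm~\ref{alg:main} is a polynomial-time $4$-approximation algorithm for identifying a minimum-weight basis under arbitrary finitely supported distributions and arbitrary costs.
\end{theorem}

\begin{proof}
Let $\kappa(b)=g(b)/2$, which is positive for non-final states by Lemma~\ref{lem:final}(b). Lemmas~\ref{lem:fact1} and~\ref{lem:fact2} provide the two facts required by Lemma~\ref{lem:charging} with $\rho=4$. The marks can be computed in polynomial time. By Lemma~\ref{lem:final}(b) and (M3), so can the stopping condition and a certified basis.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that adaptive Stochastic MST Identification admits a constant-factor approximation on all graphs, and indeed on all matroids, for arbitrary costs and finitely supported distributions. We do not know how far the factors $3$ and $4$ can be lowered. Computing the optimal expected cost is \#P-hard, but it is open whether it is NP-hard to carry out an optimal strategy~\cite{DHKS26}.

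Our analysis avoids submodular goal functions, so it does not decide whether the problem has one with polynomial goal value. It also says nothing about the non-adaptive version, where it would be interesting to replace the logarithmic factor of~\cite{DHKS26} by a constant.

Lemma~\ref{lem:charging} applies to any testing problem for which suitable marks can be found. A natural next case is that of bases which only need to be approximately minimum. Appendix~\ref{app:min} handles the selection of a single element, and we leave higher ranks open.

\appendix

\section{Approximate Minima and Minimizers}\label{app:min}

Al-Thani and Nagarajan~\cite{AN25} consider independent variables $X_e$, $e\in E$, with test costs and a tolerance $\delta\geq0$. In the \emph{value version}, one has to output a number that is certain to lie between $\min_fX_f$ and $\min_fX_f+\delta$. This is possible in state $b$ if and only if some element $e$ satisfies
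\begin{equation}\label{eq:witness}
u_e(b)\leq\ell_f(b)+\delta
\end{equation}
for all $f\in E$, and $\min_e u_e(b)$ is then a correct output. In the \emph{minimizer version}, one has to output an element $e$ that is certain to satisfy $X_e\leq\min_fX_f+\delta$. This is the case if and only if \eqref{eq:witness} holds for all $f\neq e$.

In either version, we call such an $e$ a \emph{witness}, and we call a state final if it has one. These final states have the two properties required in Section~\ref{sec:charging}. A strategy is \emph{non-adaptive} if it tests in a fixed order until it reaches a final state.

\begin{theorem}\label{thm:min}
For arbitrary costs, one can compute in polynomial time a non-adaptive strategy whose expected cost is at most $2$ times that of an optimal adaptive strategy in the value version, and one whose expected cost is at most $3$ times that of an optimal adaptive strategy in the minimizer version.
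\end{theorem}

\begin{proof}
Let $k=1$ in the value version and $k=2$ in the minimizer version. In a non-final state $b$, sort the untested elements by increasing $\ell_e(b)$, breaking ties by index. Let $F$ consist of the first $k$ of them, or of all if there are fewer, and let $\lambda=\min_{f\in F}\ell_f(b)$. We mark all outcomes of the elements of $F$. For the other untested elements, we mark the outcomes that are at most $\lambda+\delta$. These marks depend only on which elements have been tested, so Algorithm~\ref{alg:main} tests in a fixed order that can be computed in advance. We apply Lemma~\ref{lem:charging} with $\kappa(b)=1$ and $\rho=k+1$.

For Fact 1, suppose that $b'=b[S,x]$ has a witness $e$ although $N_b(S,x)=0$. All elements of $F$ are then untested in $b'$. If $e$ had been newly tested, comparing it with the first element of $F$ would give $x_e\leq\lambda+\delta$, a marked outcome. So $u_e(b')=u_e(b)$.

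We show that $e$ is a witness in $b$, which contradicts the choice of $b$. For elements $f$ that were not newly tested, \eqref{eq:witness} reads the same in $b$ and $b'$. If $f$ was newly tested, then $f\notin F$, and so $|F|=k$. Pick $f'\in F$, with $f'\neq e$ in the minimizer version. Then
\[
u_e(b)=u_e(b')\leq\ell_{f'}(b')+\delta=\ell_{f'}(b)+\delta\leq\ell_f(b)+\delta,
\]
as required.

For Fact 2, note that the algorithm stops once it has seen an outcome of at most $\lambda+\delta$. Indeed, every untested element has weight at least $\lambda$, so the tested element of smallest weight is then a witness. Hence at most one marked test concerns an element outside $F$, and there are at most $k+1$ marked tests in total.
\end{proof}

\end{document}
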